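\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\one}{\mathbf 1}

\title{Global solvability of a planar forager-exploiter model with arbitrary superlinear degradation, and boundedness in the logistic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Neumann problem for
\[
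u_t=\Delta u-\nabla\cdot(u\nabla w)+f(u),\quad
v_t=\Delta v-\nabla\cdot(v\nabla u)+g(v),\quad
w_t=\Delta w-(u+v)w-\mu w+r
\]
in a smooth bounded planar domain, with initial data of any size. For large $s$, $g(s)$ behaves like $-s^\beta$, while $f$ either behaves like $-s^\alpha$ or vanishes identically.

We construct global generalized solutions for all $\alpha\ge1$ and $\beta>1$. They are classical on an open set of times of full measure, and for all large times if $\mu>0$ and $r$ decays. For $\beta\ge2$, which includes the standard logistic source, we obtain global classical solutions, and these are bounded if $\mu>0$. The main tool is a bound for $u$ in every $L^p(\Omega)$, $p<\infty$, which uses only that $w$ is bounded and is consumed at a rate bounded in $L^1(\Omega)$.
\end{abstract}

\section{Introduction}

In mixed groups of animals, some individuals often search for food while others watch the searchers and join them. Tania et al.\ \cite{Tania} described this behavior by a cascade of two taxis mechanisms. Foragers $u$ move up the gradient of a nutrient $w$, and exploiters $v$ move up the gradient of $u$. Adding birth and death leads to
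\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla w)+f(u),&x\in\Omega,\ t>0,\\
v_t=\Delta v-\nabla\cdot(v\nabla u)+g(v),&x\in\Omega,\ t>0,\\
w_t=\Delta w-(u+v)w-\mu w+r(x,t),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0),&x\in\Omega.
\end{array}\right.
\end{equation}
Without exploiters and sources this is the chemotaxis-consumption system, for which Shi, Wang and Yang \cite{SWY} recently proved global classical solvability in all dimensions. Their proof uses an entropy structure which the second consumer destroys. For \eqref{P} with $f\equiv g\equiv0$, global classical solutions are known in one dimension \cite{TW}. In higher dimensions the known results need smallness assumptions, even for generalized solutions \cite{Win19,WW}.

Large data in the plane have been treated when $f$ and $g$ contain degradation terms of orders $\alpha$ and $\beta$. Black \cite{Black} constructed global generalized solutions if
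\begin{equation}\label{Bl}
\alpha>1+\sqrt2\qquad\text{and}\qquad\min\{\alpha,\beta\}>\frac{\alpha+1}{\alpha-1}.
\end{equation}
He proved their eventual smoothness if in addition $\beta>1+\sqrt2$, $\mu>0$ and $r\in L^1((0,\infty);L^\infty(\Omega))$. After results for $\beta\ge3$ in \cite{WW,XMX}, J.~Wang obtained bounded classical solutions for $\alpha\ge2$ and $\beta>2$, and left $\beta=2$ as an open problem \cite{Wang1}. For $f\equiv0$, under an extra condition on $\nabla\sqrt r$, he found classical solutions if $\beta>2$ and generalized solutions if $\beta=2$ \cite{Wang2}. For $\beta<2$ we know of no large-data result besides \eqref{Bl}, which forces $\alpha\to\infty$ as $\beta\searrow1$.

\medskip\noindent\textbf{Main results.} Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary, $\mu\ge0$, and $r\in C^1(\bom\times[0,\infty))$ is nonnegative and bounded. The functions $f,g\in C^1([0,\infty))$ satisfy $f(0)\ge0$, $g(0)\ge0$ and, for all $s\ge0$,
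\begin{equation}\label{fg}
\begin{gathered}
-k_gs^\beta-l_g\le g(s)\le-K_gs^\beta+L_g,\\
\text{and either}\quad f\equiv0\quad\text{or}\quad-k_fs^\alpha-l_f\le f(s)\le-K_fs^\alpha+L_f.
\end{gathered}
\end{equation}
Here $k_f,k_g,K_f,K_g>0$ and $l_f,l_g,L_f,L_g\ge0$. As in \cite{Black}, the initial data are nonnegative, with
\begin{equation}\label{data}
u_0,v_0\in W^{1,\infty}(\Omega)\setminus\{0\},\qquad w_0\in W^{2,\infty}(\Omega),\qquad\partial_\nu w_0=0\text{ on }\partial\Omega.
\end{equation}
Our first result removes \eqref{Bl} while keeping the solution concept of \cite{Black}.

\begin{theorem}\label{T1}
Assume \eqref{fg} with any $\alpha\ge1$ and $\beta>1$, and assume \eqref{data}. Then \eqref{P} has a global generalized solution in the sense of Definition \ref{def} with the following properties.
\begin{itemize}
\item[(i)] $u\in L^\infty((0,T);L^p(\Omega))$ for all finite $p$ and $T$. If $\mu>0$, one may take $T=\infty$.
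\item[(ii)] There is an open set $\mathcal R\subset(0,\infty)$ with $|(0,\infty)\setminus\mathcal R|=0$ such that $u,v,w\in C^{2,1}(\bom\times\mathcal R)$, and the equations and boundary conditions hold classically for $t\in\mathcal R$.
\end{itemize}
\end{theorem}

Eventual smoothness holds in the same range of exponents.

\begin{theorem}\label{T2}
If in addition $\mu>0$ and $\int_t^{t+1}\|r(\cdot,s)\|_{L^\infty(\Omega)}\,ds\to0$ as $t\to\infty$, then the solution from Theorem \ref{T1} is classical in $\bom\times(T_\diamond,\infty)$ for some $T_\diamond>0$.
\end{theorem}

Quadratic degradation of the exploiters, however small its coefficient, excludes singularities altogether.

\begin{theorem}\label{T3}
Assume \eqref{fg} with $\alpha\ge1$ and $\beta\ge2$, and assume \eqref{data}. Then \eqref{P} has a global classical solution. If $\mu>0$, it is bounded in $\Omega\times(0,\infty)$.
\end{theorem}

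\begin{remark}
Theorems \ref{T1} and \ref{T2} cover the whole superlinear range, and Theorem \ref{T3} answers the question from \cite{Wang1}. We do not decide whether $\mathcal R=(0,\infty)$ for $1<\beta<2$. Nor do we obtain global solutions for $g\equiv0$, although the $L^p$ bounds of Lemma \ref{Lp} hold in that case too.
\end{remark}

\noindent\textbf{Outline of the approach.} Section \ref{S3} shows that the drift $\nabla w$ satisfies two scale-invariant bounds, one expressing the finite mass of the consumers and the other the finite supply of nutrient. The second is of Kato type. Its constant is large, so perturbative heat kernel theory, as in \cite{Zhang}, does not apply.

Section \ref{S4} nevertheless proves nearly optimal transition estimates for the diffusion with this drift. We begin with a growth lemma in the tradition of De Giorgi and Krylov--Safonov, then bound displacements, and finally use that the drift is small on all but boundedly many scales around each point. This gives the $L^p$ bounds for $u$ in Section \ref{S5}. The passage to the limit in Section \ref{S6} follows \cite{Black}, and Section \ref{S7} proves the smoothness statements.

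Section \ref{S8} treats $\beta\ge2$. There a hole-filling inequality (cf.\ \cite{Widman}) is played against the total consumption seen by a backward heat kernel. The finiteness of the latter quantity is also exploited in \cite{SWY}. We obtain a doubly logarithmic bound for $u$ in terms of $v$ and close the estimates in the manner of Brezis and Gallouet \cite{BG}.

\section{The generalized solution concept}

The following notion is that of \cite[Definition 2.1]{Black}, and goes back to \cite{Win15}. We write $\iint$ for $\int_0^\infty\!\io$.

\begin{definition}\label{def}
Let $u,w\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ and $v\in L^1_{loc}(\bom\times[0,\infty))$ be nonnegative, and put $z=\ln(v+1)$. Suppose that, locally in $\bom\times[0,\infty)$, $w$ is bounded, $f(u)$ and $\frac{g(v)}{v+1}$ are integrable, and $\nabla z$ is square integrable. We call $(u,v,w)$ a global generalized solution of \eqref{P} if
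\begin{align*}
-\iint u\varphi_t-\io u_0\varphi(\cdot,0)&=\iint\big((u\nabla w-\nabla u)\cdot\nabla\varphi+f(u)\varphi\big),\\
-\iint w\varphi_t-\io w_0\varphi(\cdot,0)&=\iint\big(-\nabla w\cdot\nabla\varphi+(r-(u+v+\mu)w)\varphi\big)
\end{align*}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$, if
\begin{equation}\label{zineq}
-\iint z\varphi_t-\io\ln(v_0+1)\varphi(\cdot,0)\ge\iint\Big(\nabla z-\frac{v\nabla u}{v+1}\Big)\cdot(\varphi\nabla z-\nabla\varphi)+\iint\frac{g(v)}{v+1}\varphi
\end{equation}
for all such $\varphi\ge0$, and if
\begin{equation}\label{mass}
\io v(\cdot,t)\le\io v_0+\int_0^t\!\io g(v)\qquad\text{for a.e. }t>0.
\end{equation}
\end{definition}

\section{Approximating systems and basic properties}\label{S3}

For $\eps\in[0,1)$ we replace the third equation of \eqref{P} by
\begin{equation}\label{Pe}
w_t=\Delta w-F+r,\qquad F:=\frac{(u+v)w}{1+\eps(u+v)w}+\mu w.
\end{equation}
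The value $\eps=0$ gives the original problem. The index $\eps$ is suppressed except in Sections \ref{S6} and \ref{S7}, and $\|\cdot\|_p$ denotes the norm of $L^p(\Omega)$.

Amann's theory \cite{Amann} (see \cite[Lemma 3.1]{Black}) provides $T_\eps\in(0,\infty]$ and a nonnegative classical solution
\[
u,v,w\in\bigcap_{p>2}C^0([0,T_\eps);W^{1,p}(\Omega))\cap C^{2,1}(\bom\times(0,T_\eps)).
\]
If $T_\eps<\infty$, the $W^{1,p}$ norm of $(u,v,w)$ is unbounded as $t\nearrow T_\eps$ for every $p>2$. By comparison,
\begin{equation}\label{wbar}
0\le w(\cdot,t)\le\overline w(t):=\|w_0\|_\infty e^{-\mu t}+\int_0^te^{-\mu(t-s)}\|r(\cdot,s)\|_\infty\,ds.
\end{equation}

\emph{Convention.} If $\mu>0$ we put $T=\infty$, and otherwise we fix an arbitrary finite $T$. Then $M:=\sup_{(0,T)}\overline w$ is finite. A \emph{window} is a compact subinterval of $J:=[0,\min\{T,T_\eps\})$ of length at most $2$. Constants $C$ may depend on the data and on $M$, but not on $\eps$, on $t\in J$, or on the window.

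Integrating the first two equations and using \eqref{fg} gives, for $t\in J$ and every window $I$,
\begin{equation}\label{L1}
\|u(t)\|_1+\|v(t)\|_1+\|F(t)\|_1\le C,\qquad\int_I\io v^\beta\le C.
\end{equation}

We use the following known facts about the Neumann heat semigroup and its kernel $G_h$, for $0<h\le3$. With some $C_G\ge1$ (see \cite{GSC}),
\begin{equation}\label{gauss}
(C_Gh)^{-1}e^{-C_G|x-y|^2/h}\le G_h(x,y)\le C_Gh^{-1}e^{-|x-y|^2/(C_Gh)}.
\end{equation}
By \cite[Lemma 1.3]{Win10},
\begin{equation}\label{semi}
\|\nabla e^{h\Delta}\phi\|_q\le Ch^{-\frac12-\frac1p+\frac1q}\|\phi\|_p\quad(1\le p\le q\le\infty),\qquad
\|\nabla e^{h\Delta}\phi\|_q\le C\|\nabla\phi\|_q\quad(2\le q<\infty).
\end{equation}
Finally, we use maximal $L^s$-$L^q$ regularity for $1<s,q<\infty$ \cite{HP}. Since $(1-\Delta)^{1/2}:W^{1,q}(\Omega)\to L^q(\Omega)$ is an isomorphism, it also shows that $H\mapsto\nabla\int_0^te^{(t-t')\Delta}\nabla\cdot H\,dt'$ is bounded on $L^s((0,2);L^q(\Omega))$.

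To describe the size of $\nabla w$, put $\Xi(h,b):=\min\{|b|^2,h|b|^4\}$. For $h\le h'$ and $\theta\in(0,1]$,
\begin{equation}\label{Xi}
\Xi(h,b)\le\Xi(h',b)\le\frac{h'}h\,\Xi(h,b),\qquad|b|^2\le\frac\theta h+\frac1\theta\,\Xi(h,b).
\end{equation}

\begin{definition}
For $A\ge1$, the class $\mathcal B(A)$ consists of the bounded measurable fields $b:\bom\times\R\to\R^2$ such that
\begin{align}
\int_I\io\Xi(|I|,b)&\le A|I|&&\text{for every bounded interval }I,\tag{B1}\\
\int_{-\infty}^te^{(t-s)\Delta}|b(\cdot,s)|^2\,ds&\le A&&\text{in $\bom$, for every }t\in\R.\tag{B2}
\end{align}
\end{definition}

\begin{lemma}\label{drift}
There is $A\ge1$, independent of $\eps$, such that $\one_{I_0}(t)\nabla w\in\mathcal B(A)$ for every window $I_0$ with $|I_0|\le1$.
\end{lemma}

\begin{proof}
The field is bounded by \eqref{semi}, because $F$ is bounded on $\Omega\times[0,\max I_0]$ and $w_0\in W^{2,\infty}(\Omega)$ is compatible. Duhamel's formula applied to $(\partial_t-\Delta)w^2+2|\nabla w|^2\le2M\sup r$ gives (B2).

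By \eqref{Xi} it suffices to check (B1) for $I=[t_1,t_1+\tau]\subset I_0$. Put $a=(t_1-1)_+$ and $a'=(t_1-\tau)_+$, and write $w=w^0-W_1-W_2$ with
\[
W_1=\int_a^{a'}e^{(t-s)\Delta}F\,ds,\qquad W_2=\int_{a'}^te^{(t-s)\Delta}F\,ds.
\]
Here $w^0$ solves $w^0_t=\Delta w^0+r$ with $w^0(a)=w(a)$. For $t\in I$, \eqref{semi} and \eqref{L1} give
\[
\|\nabla w^0\|_4\le C,\qquad\|\nabla W_1\|_4\le C\int_\tau^2h^{-5/4}dh\le C\tau^{-1/4}.
\]
As $w\ge0$, we have $0\le W_2\le w^0\le C$. Testing the equation for $W_2$ by $W_2$ therefore yields $\int_I\io|\nabla W_2|^2\le C\tau$. It remains to note that $\Xi(\tau,\nabla w)\le4|\nabla W_2|^2+16\tau|\nabla(w^0-W_1)|^4$.
\end{proof}

\section{Transition estimates for a large critical drift}\label{S4}

In this section $b\in\mathcal B(A)$ is arbitrary. Constants depend on $A$, $\Omega$ and the indicated parameters, but not on $\|b\|_{L^\infty}$.

Let $\PP^0_{x,t}$ be the law of the reflected Brownian motion $X$ in $\bom$ with generator $\Delta$, started from $x$ at time $t$ \cite{LS}. Let $\PP_{x,t}$ be its Girsanov transform with generator $\Delta+b\cdot\nabla$. This is a continuous strong Markov process, and for bounded $\phi$ the function $\varphi(x,t)=\EE_{x,t}\phi(X_{t_1})$ solves
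\begin{equation}\label{back}
\varphi_t+\Delta\varphi+b\cdot\nabla\varphi=0\quad(t<t_1),\qquad\partial_\nu\varphi=0,\qquad\varphi(\cdot,t_1)=\phi.
\end{equation}
Given a final time $t_1$, put
\[
Z(\cdot,t):=\int_t^{t_1}e^{(s-t)\Delta}|b(\cdot,s)|^2\,ds\quad(t\le t_1),\qquad Z(\cdot,t):=0\quad(t>t_1).
\]
This function is continuous. On $[t,t_1]$, the relative entropy $H$ of $\PP^0_{x,t}$ with respect to $\PP_{x,t}$ equals $Z(x,t)/4$. For an event $\mathcal E$ determined by the path on $[t,t_1]$, the entropy inequality $H\ge\PP^0(\mathcal E)\ln\frac1{\PP(\mathcal E)}-\ln2$ and Pinsker's inequality give
\begin{equation}\label{gir}
\PP^0_{x,t}(\mathcal E)\ge\tfrac12\ \Longrightarrow\ \PP_{x,t}(\mathcal E)\ge\tfrac14e^{-Z(x,t)/2},\qquad\quad
|\PP_{x,t}(\mathcal E)-\PP^0_{x,t}(\mathcal E)|^2\le Z(x,t).
\end{equation}

Condition (B2) looks backward in time and $Z$ looks forward, so $Z$ has no uniform bound. At most times, however, its tail decays at a rate that does not depend on $A$.

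\begin{lemma}\label{good}
There is $\lambda_0$ with the following property. Let $I=[t_0,t_1]$ have length $\tau\le1$. Then there is a set $\mathcal G\subset I$ with $|\mathcal G|\ge\frac34\tau$ such that
\[
|\{Z(\cdot,t)>\lambda_0+k\}|\le\tau e^{-k}\qquad\text{for all }t\in\mathcal G\text{ and all real }k\ge1.
\]
\end{lemma}

\begin{proof}
Let $V=(|b|^2-1/\tau)_+\le\Xi(\tau,b)$ and $Y(t)=\int_t^{t_1}e^{(s-t)\Delta}V\,ds$, so that $Z\le1+Y$. The symmetry of $G_h$, (B2) and (B1) give
\[
\int_I\io VY\le A\int_I\io V\le A^2\tau.
\]
For $\kappa>0$ let $V_\kappa=V\one_{\{Y>\kappa\}}$ and $m(t)=\one_I(t)\io V_\kappa$. Then $\int m\le A^2\tau/\kappa$. Stopping the Brownian motion when it first meets $\{Y\le\kappa\}$ shows that
\[
Y\le\kappa+Y_\kappa,\qquad Y_\kappa(t):=\int_t^{t_1}e^{(s-t)\Delta}V_\kappa\,ds.
\]
Take $\delta=1/(eC_G)$ and $\kappa=4A^2/\delta$. Let $\mathcal G$ be the set of $t\in I$ such that $\int_t^{t+h}m\le\delta h$ for all $h>0$. The one-sided maximal inequality gives $|I\setminus\mathcal G|\le\tau/4$. Since $h\mapsto h^{-1+1/k}$ is nonincreasing, for $t\in\mathcal G$ we have
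\[
\|Y_\kappa(t)\|_k\le C_G\int_0^\tau h^{-1+1/k}m(t+h)\,dh\le C_G\delta k\tau^{1/k}=\frac ke\,\tau^{1/k}.
\]
Chebyshev's inequality proves the claim with $\lambda_0=1+\kappa$.
\end{proof}

This rate is fast enough for a growth estimate to improve itself.

\begin{lemma}\label{growth}
Let $c_0=1/(4C_G)$. There is $\delta_0\in(0,1)$ such that $\PP_{x,t_0}(X_{t_0+\tau}\in E)\le1-\delta_0$ whenever $\tau\le1$ and $|E|\le c_0\tau$.
\end{lemma}

\begin{proof}
Let $\delta_*$ be the infimum of $\PP_{x,t_0}(X_{t_0+\tau}\notin E)$ over all such $x,t_0,\tau,E$. Fix $t_0,\tau,E$, and put $t_1=t_0+\tau$ and $\varphi(x,t)=\PP_{x,t}(X_{t_1}\in E)$. For $t\in[t_0,t_0+\tau/2]$ we have $e^{(t_1-t)\Delta}\one_E\le\frac12$, so \eqref{gir} gives
\[
1-\varphi(\cdot,t)\ge\tfrac14e^{-Z(\cdot,t)/2}.
\]
In particular $\delta_*>0$, because $b$ is bounded. By Lemma \ref{good} there is $C_1$ such that, for all small $\eta>0$,
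\[
|\{\varphi(\cdot,t)>1-\eta\}|\le c_0h,\qquad h:=C_1\eta^2\tau,\qquad t\in\mathcal G':=\mathcal G\cap[t_0,t_0+\tau/2].
\]
The function $S(t)=\sup(\varphi(\cdot,t)-1+\eta)_+$ is nondecreasing and at most $\eta$. The Markov property and the definition of $\delta_*$ give $S(t-h)\le(1-\delta_*)S(t)$ for $t\in\mathcal G'$.

We have $|\mathcal G'|\ge\tau/4$. If $h\le\tau/8$, the set $\mathcal G'\cap[t_0+h,t_1]$ therefore contains at least $n:=1/(16C_1\eta^2)$ points with mutual distances at least $h$. Hence $S(t_0)\le\eta e^{-\delta_*n}$. Taking the infimum, we obtain
\[
\delta_*\ge\eta(1-e^{-\delta_*n})\ge\frac\eta2\min\{1,\delta_*n\}.
\]
Fix $\eta$ so small that also $\eta n>2$. As $\delta_*>0$, this forces $\delta_*\ge\eta/2$.
\end{proof}

Iterating over levels gives algebraic decay with a small exponent.

\begin{lemma}\label{decay}
There are $\gamma\in(0,\frac12)$ and $C$ such that $\EE_{x,t}\phi(X_{t+\tau})\le C(\|\phi\|_1/\tau)^\gamma$ whenever $\tau\le1$ and $0\le\phi\le1$.
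\end{lemma}

\begin{proof}
Let $\psi(s)=\EE_{\cdot,t+\tau-s}\phi(X_{t+\tau})$. By \eqref{back}, $\sup\psi(s)$ is nonincreasing and $\frac d{ds}\io\psi^2\le\frac12\io|b|^2\psi^2$. If $\psi(s)\le m$, then \eqref{Xi}, (B1) and Gronwall's lemma give
\[
\io\psi^2(s+h)\le2\io\psi^2(s)+Ahm^2.
\]
Put
\[
\Theta=8+16A/c_0,\quad h_j=4\Theta^j\|\phi\|_1/c_0,\quad s_j=\sum_{i<j}h_i,\quad m_j=(1-\delta_0/2)^j.
\]
We claim that $\psi(s_j)\le m_j$ and $\io\psi^2(s_j)\le\frac{c_0}4h_jm_j^2$ as long as $s_j\le\tau$. This is clear for $j=0$. If it holds for $j$, then $|\{\psi(s_j)>m_j/2\}|\le c_0h_j$. Lemma \ref{growth} gives $\psi(s_{j+1})\le\frac{m_j}2+\frac{m_j}2(1-\delta_0)=m_{j+1}$, and
\[
\io\psi^2(s_{j+1})\le\Big(\frac{c_0}2+A\Big)h_jm_j^2\le\frac{c_0}4h_{j+1}m_{j+1}^2.
\]
Since $s_j\le h_j$, the lemma follows with $\Theta^{-\gamma}=1-\delta_0/2$.
\end{proof}

Next we rule out transport of the process over distances much larger than the parabolic scale.

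\begin{lemma}\label{tail}
There are $c_1>0$ and $C$ such that $\EE_{x,t}\exp(c_1|X_{t+h}-x|/R)\le C$ whenever $h\le\min\{R^2,1\}$.
\end{lemma}

\begin{proof}
It suffices to treat the first coordinate $X^1$. Put
\[
\pi(L)=\sup_{x,\,t,\,\tau\le1}\PP_{x,t}\Big(\max_{[t,t+\tau]}|X^1-x^1|\ge L\sqrt\tau\Big).
\]
The strong Markov property gives $\pi(L+L')\le\pi(L)\pi(L')$. The corresponding quantity for $\PP^0$ tends to $0$ as $L\to\infty$, by \eqref{gauss}. As $b$ is bounded, so does $\pi(L)$. Let $L_*$ be the least positive integer with $\pi(L_*)\le\frac12$. By submultiplicativity it is enough to bound $L_*$ in terms of $A$ and $\Omega$.

\emph{Step 1: the load of a strip.} Fix $t_0$ and $\tau\le1$, and define $Z$ with $t_1=t_0+\tau$. Let $S(a,\ell)=\{y\in\bom:|y^1-a|<\ell\}$. For $\ell\ge\sqrt\tau$, $t\ge t_0$ and $h\le\tau$ put
\[
\KK(a,\ell,t,h)=\int_t^{t_1}\!\!\int_{S(a,2\ell)}h^{-1/4}\,\hat h^{-3/4}\,\Xi(\hat h,b(y,s))\,dy\,ds,\qquad\hat h:=s-t+h,
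\]
with $\KK=0$ if $t\ge t_1$. By (B1) and \eqref{Xi}, $\KK(a,\ell,t_0,\tau)\le2A$. Moreover, for $n\ge1$ and $t'\in[t,t+2h]$,
\begin{equation}\label{K1}
\KK(a,\ell,t',h/n)\le3n^{1/4}\KK(a,\ell,t,h)+2An.
\end{equation}
Indeed, the times $s\le t'+h$ contribute at most $2An$ by (B1). For $s\ge t'+h$, the new value of $\hat h$ lies between one quarter of the old value and the old value.

We also claim that, for $\delta\in(0,1]$ and $E\subset S(a,\ell)$ with $|E|\ge\delta h$,
\begin{equation}\label{K2}
\frac1{|E|}\int_EZ(\cdot,t)\le\frac{C_1}\delta\big(1+\KK(a,\ell,t,h)\big).
\end{equation}
For $t<t_1$ the left side equals $\int_t^{t_1}\!\io\omega|b|^2$, where $\omega=|E|^{-1}e^{(s-t)\Delta}\one_E$ is a probability density in $y$. Outside $S(a,2\ell)$ we have $\omega\le C/\ell^2\le C/\tau$, so $|b|^2\le1/\tau+\Xi(\tau,b)$ bounds this part by $1+CA$. Inside we use $\omega\le2C_G/(\delta\hat h)$ and
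\[
|b|^2\le h^{1/4}\hat h^{-5/4}+(\hat h/h)^{1/4}\,\Xi(\hat h,b).
\]
This part is thus at most $4+2C_G\KK/\delta$, which proves \eqref{K2}.

\emph{Step 2: crossing a strip.} By Lemma \ref{decay}, choose $\delta\in(0,1]$ such that $\PP_{x,t}(X_{t+h}\in E)\le\frac15$ whenever $|E|\le\delta h$ and $h\le1$. Put
\[
N=48^2,\qquad\KK_*=64AN^2,\qquad\lambda=C_1(1+\KK_*)/\delta.
\]
Let $\zeta$ be the first time $s$ at which $Z(X_s,s)\le\lambda$. Fix $m\in\mathbb N$, assume $L_*\ge(4N)^m$, and for $0\le i\le m$ set
\[
\ell_i=2^{-m}(2N)^{-i}L_*\sqrt\tau\ge\sqrt\tau,\qquad h_i=(16N^2)^{-i}\tau.
\]
Write $\sigma$ for the exit time from $S(a,\ell_i)$. We prove by downward induction on $i$ that
\begin{equation}\label{cross}
t\ge t_0,\quad x^1=a,\quad\KK(a,\ell_i,t,h_i)\le\KK_*\quad\Longrightarrow\quad\PP_{x,t}(\sigma\le t+h_i,\ \sigma<\zeta)\le\tfrac12.
\end{equation}
For $i=m$ this follows from $\ell_m=L_*\sqrt{h_m}$.

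Suppose \eqref{cross} holds for $i+1$. Divide each half of $S(a,\ell_i)$ into $N$ strips $S(a',\ell_{i+1})$. The doubles of these strips lie in $S(a,2\ell_i)$, and those from one half overlap at most twice. So in each half we can select two strips with $\KK(a',\ell_{i+1},t,h_i)\le4\KK_*/N$. For these, \eqref{K1} with $n=16N^2$ gives
\[
\KK(a',\ell_{i+1},t',h_{i+1})\le24N^{-1/2}\KK_*+32AN^2=\KK_*\qquad\text{for all }t'\in[t,t+2h_i].
\]

Start the process on the midline of a selected strip $S'$ at a time $t'\in[t,t+h_i]$. If it leaves $S'$ before $\zeta$, then one of two things happens. It may do so by time $t''=t'+h_{i+1}$, which has probability at most $\frac12$ by induction. Otherwise $X_{t''}\in S'\cap\{Z(\cdot,t'')>\lambda\}$. This set has measure less than $\delta h_{i+1}$ by \eqref{K2}, so the second case has probability at most $\frac15$.

On the event in \eqref{cross}, the process reaches the midline of one of the two inner selected strips and leaves that strip. It then does the same with one of the two outer selected strips. All this happens by time $t+h_i$ and before $\zeta$. By the strong Markov property the probability is at most $(7/10)^2<\frac12$, and \eqref{cross} follows.

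\emph{Step 3: conclusion.} Apply \eqref{cross} with $i=0$ and $t=t_0$. Since $\zeta\le t_1$, we get $\PP_{x,t_0}(\zeta\le\sigma)\ge\frac12$. Choose $L_1$ such that, with $\PP^0$-probability at least $\frac12$, the path moves less than $L_1\sqrt\tau$ during time $\tau$. Using \eqref{gir} at time $\zeta$, we find
\[
\pi(2^{-m}L_*+L_1)\le1-\tfrac18e^{-\lambda/2}.
\]
The number $\lambda$ does not depend on $m$. Choose $k\in\mathbb N$ with $(1-\frac18e^{-\lambda/2})^k\le\frac12$, and then $m$ with $k2^{-m}\le\frac12$. If $L_*\ge(4N)^m$, it follows that $\pi(L_*/2+kL_1)\le\frac12$, so $L_*\le2kL_1+2$ by minimality. In either case $L_*$ is bounded.
\end{proof}

Now (B2) can be used to raise the exponent of Lemma \ref{decay} almost to $1$.

\begin{lemma}\label{balls}
For $\theta\in(0,1)$ there is $C$ such that $\PP_{x,t-s}(X_t\in B_R(x_0))\le C(R^2/s)^{1-\theta}$ for all $x,x_0\in\bom$, $t\in\R$, $R>0$ and $0<s\le1$.
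\end{lemma}

\begin{proof}
Call the probability $\psi(x,s)$. We may assume $R^2\le s$. Fix $\vartheta\in(0,\frac12)$ with $\frac{1-\vartheta}{1+\vartheta}>1-\theta$, and let $\Theta\ge1/\vartheta$ be chosen below. Put
\[
R_k=\Theta^kR,\quad s_k=R_k^2,\quad\omega_k(x)=e^{-\vartheta c_1|x-x_0|/R_k},\quad\Phi_k=\sup_x\frac{\psi(x,s_k)}{\omega_k(x)}.
\]
We consider only times $s_k\le1$. Constants depend on $\Theta$ only where this is indicated. Lemma \ref{tail} gives $\Phi_0\le C$. Since $\omega_k\le\omega_{k+1}^{1/\vartheta}$, it also gives
\begin{equation}\label{b1}
\psi(\cdot,s_{k+1})\le C\Phi_k\,\omega_{k+1}^{1/\vartheta},\qquad\text{so that}\qquad\Phi_{k+1}\le C\Phi_k.
\end{equation}
Applying Lemma \ref{tail} up to $\lceil\Theta^2\rceil$ times, we get $\psi(\cdot,s)\le C_\Theta\Phi_k\omega_k$ for $s\in[s_k,s_{k+1}]$. Let
\[
e_k=\frac1{s_k}\int_{s_k}^{s_{k+1}}\!\!\io|b(y,t-s)|^2\omega_k(y)\,dy\,ds.
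\]

For each $\eta>0$, the number of $k$ with $e_k>\eta$ is at most $C(\eta,\Theta)$. Indeed, by $|b|^2\le1/s_{k+1}+\Xi(s_{k+1},b)$ and (B1), the region $|y-x_0|\ge LR_k$ contributes at most $\eta/2$ to $e_k$ if $L=L(\eta,\Theta)$ is large. By (B2) and the lower bound in \eqref{gauss}, the remaining contributions have sum over $k$ at most $C(L,\Theta)$.

Suppose $e_k\le\eta$, and let $p=1+\vartheta$. Then $(\partial_s-\Delta)\psi^p\le C|b|^2\psi^p$. Duhamel's formula on $[s_k,s_{k+1}/2]$, together with $\psi\le\Phi_k$, gives
\[
\psi^p(\cdot,s_{k+1}/2)\le\Phi_k^p(C\Theta^{-2}+\phi),\qquad0\le\phi\le1,\quad\|\phi\|_1\le C_\Theta\eta s_k.
\]
By Jensen's inequality and Lemma \ref{decay},
\[
\psi^p(\cdot,s_{k+1})\le\Phi_k^p(C\Theta^{-2}+C_\Theta\eta^\gamma)\le2C\Theta^{-2}\Phi_k^p
\]
if $\eta=\eta(\Theta)$ is small. Take the geometric mean of this bound for $\psi$ and \eqref{b1}, with weights $1-\vartheta$ and $\vartheta$. For sufficiently large $\Theta$ this yields
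\[
\Phi_{k+1}\le C\Theta^{-2\frac{1-\vartheta}{1+\vartheta}}\Phi_k\le\Theta^{-2(1-\theta)}\Phi_k.
\]
For the boundedly many other $k$ we use \eqref{b1}. Thus $\Phi_k\le C\Theta^{-2k(1-\theta)}$, and $\psi(\cdot,s)\le\Phi_k$ for $s\ge s_k$.
\end{proof}

\begin{proposition}\label{main}
For $\theta\in(0,1)$ there is $C$ such that, for all $x,t$, all $0<s\le1$ and all Borel sets $E\subset\bom$,
\[
\PP_{x,t-s}(X_t\in E)\le C|E|^{1-\theta}s^{-1+\theta\gamma/4}.
\]
\end{proposition}

\begin{proof}
We may assume $0<|E|\le s/2$. Put $h=|E|^{4/\gamma}\le s/2$ and $\vartheta=\theta\gamma/4$, and define $Z$ with $t_1=t$. By \eqref{gir},
\[
\PP_{\cdot,t-h}(X_t\in E)\le e^{h\Delta}\one_E+\phi,\qquad\phi:=\min\{1,Z(\cdot,t-h)^{1/2}\}.
\]
From (B1) and \eqref{Xi} we get $\io Z(\cdot,t-h)=\int_{t-h}^t\io|b|^2\le C\sqrt h$. Hence $\|\phi\|_1\le Ch^{1/4}$, and Lemma \ref{decay} gives $\EE_{x,t-s}\phi(X_{t-h})\le C|E|s^{-\gamma}$.

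For each $y$, \eqref{gauss} and Lemma \ref{balls} give
\[
\EE_{x,t-s}G_h(X_{t-h},y)\le\frac Ch\sum_{j\ge0}e^{-4^j/C}\Big(\frac{4^jh}s\Big)^{1-\vartheta}\le Ch^{-\vartheta}s^{-1+\vartheta}.
\]
Integrate over $y\in E$ and use $h^{-\vartheta}=|E|^{-\theta}$.
\end{proof}

\section{Uniform estimates and conditional regularity}\label{S5}

We return to the approximating systems. By duality, Proposition \ref{main} bounds $u$ without using any superlinear degradation.

\begin{lemma}\label{Lp}
For every $p<\infty$ there is $C$ such that $\|u(t)\|_p\le C$ for all $t\in J$.
\end{lemma}

\begin{proof}
Let $a=(t-1)_+$ and $b=\one_{[a,t]}\nabla w$, which lies in $\mathcal B(A)$ by Lemma \ref{drift}. Let $\varphi(x,s)=\PP_{x,s}(X_t\in E)$. By \eqref{back}, $\frac d{ds}\io u\varphi=\io f(u)\varphi\le L_f\io\varphi$ on $(a,t)$. Therefore
\[
\int_Eu(t)\le\io u(a)\varphi(a)+L_f\int_a^t\!\io\varphi.
\]
If $t\ge1$, the first term on the right is at most $\|u(a)\|_1\|\varphi(t-1)\|_\infty$. If $t<1$, it is at most $\|u_0\|_\infty\io\varphi(0)=\|u_0\|_\infty\io\varphi(t-1)$, because $b=0$ at negative times. Proposition \ref{main} now gives $\int_Eu(t)\le C|E|^{1-\theta}$ for all $E$. So $u(t)$ is bounded in $L^{1/\theta,\infty}(\Omega)$ for every $\theta\in(0,1)$.
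\end{proof}

From now on we fix
\[
\rho=\min\{\beta,2\},\qquad\rho_1=\frac{2\rho}{\rho+1}\in(1,\rho),\qquad q\in(2,2\rho_1),
\]
and we write $W^{2,1}_p$ for the usual parabolic Sobolev spaces.

\begin{lemma}\label{grad}
For every window $I$,
\[
\|w\|_{W^{2,1}_\rho(\Omega\times I)}+\|\nabla w\|_{L^{2\rho}(\Omega\times I)}+\|u\|_{W^{2,1}_{\rho_1}(\Omega\times I)}+\|\nabla u\|_{L^q(\Omega\times I)}\le C.
\]
\end{lemma}

\begin{proof}
We apply maximal regularity after a temporal cut-off, or from $t=0$ using \eqref{data}. By \eqref{L1} and Lemma \ref{Lp}, $F$ is bounded in $L^\rho$ on windows. This gives the first bound. The second follows from $\|\nabla w\|_{2\rho}^2\le C\|w\|_{W^{2,\rho}}\|w\|_\infty$.

Since $\rho>1$, Lemma \ref{Lp} and
\[
\frac d{dt}\io u^2+\io|\nabla u|^2\le\io u^2|\nabla w|^2+2L_f\io u
\]
bound $\nabla u$ in $L^2$ on windows. Hence $u_t-\Delta u=-\nabla u\cdot\nabla w-u\Delta w+f(u)$ is bounded in $L^{\rho_1}$, which gives the third bound. For the last, use $\|\nabla u\|_q^2\le C\|u\|_{W^{2,\rho_1}}\|u\|_p$ with $\frac2q=\frac1{\rho_1}+\frac1p$.
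\end{proof}

The next lemma underlies all our smoothness statements.

\begin{lemma}\label{cond}
Let $I=[t_1,t_2]$ be a window such that $\|v(t_1)\|_\rho+\|\nabla u(t_1)\|_q+\sup_I\|\nabla w\|_q\le R$. Then $\sup_I\|v\|_\rho\le C(R)$. Moreover, for $\eta>0$ and $p<\infty$, the norms of $u,v,w$ in $W^{2,1}_p(\Omega\times(t_1+\eta,t_2))$ are at most $C(R,\eta,p)$.
\end{lemma}

\begin{proof}
Fix $q_1\in(2,q)$ and put $s=2q_1/(q_1-2)$. By Lemma \ref{Lp}, $u\nabla w$ and $f(u)$ are bounded in $L^\infty(I;L^{q_1}(\Omega))$. Maximal regularity in divergence form and \eqref{semi} bound $\nabla u$ in $L^s(I;L^{q_1}(\Omega))$.

For $p>1$ let $y=(v+1)^{p/2}$. Testing the second equation by $(v+1)^{p-1}$ and using the Gagliardo--Nirenberg inequality, we find $c_p>0$ with
\[
\frac d{dt}\io y^2+c_p\io|\nabla y|^2\le C_p(1+\|\nabla u\|_{q_1}^s)\io y^2.
\]
The choice $p=\rho$ gives the first claim and bounds $(v+1)^{\rho/2}$ in $L^2(I;W^{1,2}(\Omega))$. So for any $p$ there is a time in $(t_1,t_1+\eta/4)$ at which $\|v\|_p\le C(R,\eta,p)$. The differential inequality propagates this bound up to $t_2$.

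Now apply linear $W^{2,1}_p$ estimates \cite{LSU}, with temporal cut-offs, successively to $w$, $u$ and $v$. At each step the drift is bounded by the previous step, and the remaining terms are bounded in every $L^p$.
\end{proof}

If $\eps>0$, then $F\le1/\eps+\mu M$, so $\|\nabla w\|_q$ stays bounded on finite time intervals by \eqref{semi}. Lemma \ref{cond} and the extensibility criterion then show that $T_\eps=\infty$.

\section{Construction of a generalized solution}\label{S6}

Lemma \ref{grad} makes the gradients of $u_\eps$ strongly compact. The treatment of $v_\eps$ is that of \cite{Black}.

\begin{proposition}\label{lim}
Along some sequence $\eps_j\searrow0$, $(u_\eps,v_\eps,w_\eps)$ converges a.e.\ to a global generalized solution of \eqref{P} which satisfies (i) of Theorem \ref{T1}.
\end{proposition}

\begin{proof}
All convergences below hold on bounded time intervals, along a diagonal subsequence. By Lemma \ref{grad} and the Aubin--Lions lemma \cite{Simon}, $u_\eps$, $w_\eps$ and their gradients converge a.e. Lemmas \ref{Lp} and \ref{grad} and Vitali's theorem then give
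\begin{gather*}
u_\eps\to u,\quad w_\eps\to w,\quad f(u_\eps)\to f(u)\quad\text{in every }L^p,\ p<\infty,\\
\nabla u_\eps\to\nabla u,\quad\nabla w_\eps\to\nabla w\quad\text{in }L^2.
\end{gather*}
The function $z_\eps=\ln(v_\eps+1)$ satisfies
\begin{equation}\label{zeq}
z_{\eps t}=\nabla\cdot\Big(\nabla z_\eps-\frac{v_\eps\nabla u_\eps}{v_\eps+1}\Big)+|\nabla z_\eps|^2-\frac{v_\eps\nabla u_\eps}{v_\eps+1}\cdot\nabla z_\eps+\frac{g(v_\eps)}{v_\eps+1}.
\end{equation}
The last term is bounded in $L^{\beta/(\beta-1)}$ by \eqref{L1}. Integrating \eqref{zeq} and using $0\le z_\eps\le v_\eps$ therefore bounds $\nabla z_\eps$ in $L^2$. Then \eqref{zeq} bounds $z_{\eps t}$ in $L^1_{loc}([0,\infty);(W^{2,2}(\Omega))^*)$.

By \cite{Simon} again, $v_\eps\to v$ a.e., and $\nabla z_\eps\rightharpoonup\nabla z$ in $L^2$. Since $\beta>1$, Vitali's theorem shows that $v_\eps$, $z_\eps$, $F_\eps$ and $g(v_\eps)/(v_\eps+1)$ converge in $L^1$ to the expected limits. Also $\frac{v_\eps}{v_\eps+1}\nabla u_\eps\to\frac v{v+1}\nabla u$ in $L^2$.

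These convergences give both identities in Definition \ref{def}. Testing \eqref{zeq} by $\varphi\ge0$ and using weak lower semicontinuity of $\iint\varphi|\nabla z_\eps|^2$ gives \eqref{zineq}. Finally, \eqref{mass} follows from Fatou's lemma applied to
\[
\io v_\eps(t)+\int_0^t\!\io(L_g-g(v_\eps))=\io v_0+L_g|\Omega|t,
\]
and (i) follows from Lemma \ref{Lp}.
\end{proof}

\section{Partial and eventual smoothness -- Proofs of Theorems \ref{T1} and \ref{T2}}\label{S7}

Put $\mathcal N_\eps=\|v_\eps\|_\rho+\|\nabla u_\eps\|_q+\|\nabla w_\eps\|_q$. By \eqref{L1} and Lemma \ref{grad},
\begin{equation}\label{Nint}
\int_I\mathcal N_\eps\le C\qquad\text{for every window }I.
\end{equation}
The number $\kappa=\frac12+\frac1q-\frac1\rho$ is positive, because $q<2\rho$. The following lemma covers both short time intervals and small nutrient densities.

\begin{lemma}\label{small}
For every $R>0$ there are $\delta>0$ and $R'>0$ with the following property. If a window $I=[t_1,t_2]$ satisfies $\mathcal N_\eps(t_1)\le R$ and $|I|^\kappa\sup_I\overline w\le\delta$, then $\sup_I\|\nabla w_\eps\|_q\le R'$.
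\end{lemma}

\begin{proof}
By \eqref{semi} and Lemma \ref{Lp} there is $C_1\ge1$ such that, for $t\in I$,
\[
\|\nabla w_\eps(t)\|_q\le C_1(R+1)+C_1\delta\Big(1+\sup_{[t_1,t]}\|v_\eps\|_\rho\Big).
\]
Let $R'=C_1(R+1)+1$. As long as $\|\nabla w_\eps\|_q\le R'$, Lemma \ref{cond} gives $\|v_\eps\|_\rho\le C(R+R')$. For small $\delta$ the right side above is then at most $R'-\frac12$. The claim follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Proposition \ref{lim}, only (ii) remains. By \eqref{Nint} and Fatou's lemma, for a.e.\ $t_1>0$ the numbers $\mathcal N_{\eps_j}(t_1)$ are bounded along a subsequence. Lemmas \ref{small} and \ref{cond} give $\tau(t_1)>0$ such that this subsequence is bounded in every $W^{2,1}_p$ on compact subintervals of $(t_1,t_1+\tau(t_1))$. The limit solves the equations in the strong sense there. Schauder theory \cite{LSU}, applied successively to $w$, $u$ and $v$, shows that it is classical.

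Let $\mathcal R$ be the union of these intervals. Any such $t_1$ outside $\mathcal R$ is the left endpoint of a component of $\mathcal R$, and there are only countably many of those. Hence $\mathcal R$ has full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The hypotheses and \eqref{wbar} give $\overline w(t)\to0$. By \eqref{Nint} there is $R$ such that, for all $t\ge2$ and all $\eps$, some $t_1\in(t-2,t-1)$ satisfies $\mathcal N_\eps(t_1)\le R$. For all large $t$, independently of $\eps$, Lemma \ref{small} applies on $[t_1,t]$. Lemma \ref{cond} then bounds the solutions in every $W^{2,1}_p(\Omega\times(t-\frac12,t))$, and we conclude as above.
\end{proof}

\section{Quadratic degradation -- Proof of Theorem \ref{T3}}\label{S8}

Now let $\eps=0$ and $\beta\ge2$, so that $\rho=2$. Fix a positive $t_2\in J$. If $t_2\le2$, put $t_1=0$. Otherwise use \eqref{L1} and Lemma \ref{grad} to choose $t_1\in(t_2-2,t_2-1)$. In both cases we can arrange
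\begin{equation}\label{start}
\|v(t_1)\|_2+\|u(t_1)\|_{W^{1,q}}+\|\nabla w(t_1)\|_4\le C.
\end{equation}
On $I=[t_1,t_2]$ let $\xi$ solve
\[
\xi_t=\Delta\xi-\Delta w,\qquad\partial_\nu\xi=0,\qquad\xi(t_1)=0.
\]
Qualitatively $\xi\in W^{2,1}_p$ for all $p<\infty$, and Lemma \ref{grad} gives
\begin{equation}\label{xi}
\|\xi\|_{W^{2,1}_2(\Omega\times I)}+\sup_I\|\xi\|_{W^{1,2}(\Omega)}\le C.
\end{equation}
We first reduce the estimate of $u$ to one for this linear response.

\begin{lemma}\label{uexi}
We have $u\le Ce^\xi$ in $\Omega\times I$.
\end{lemma}

\begin{proof}
The function $y=ue^{-\xi}$ satisfies $\partial_\nu y=0$ and
\[
y_t=\Delta y+(2\nabla\xi-\nabla w)\cdot\nabla y+(|\nabla\xi|^2-\nabla\xi\cdot\nabla w)y+f(u)e^{-\xi}.
\]
Hence $(\partial_t-\Delta)y^2\le C(1+|\nabla\xi|^2+|\nabla w|^2)y^2+Ce^{-2\xi}$. Trudinger's inequality and \eqref{xi} give $\|e^{-2\xi}\|_2\le C$. With $\phi=1+\|\nabla\xi\|_4^2+\|\nabla w\|_4^2$, we obtain for $t_1\le a\le t\le t_2$
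\begin{equation}\label{volt}
\|y(t)\|_\infty^2\le\|y(a)\|_\infty^2+C+C_1\int_a^t(t-s)^{-1/2}\phi(s)\|y(s)\|_\infty^2\,ds.
\end{equation}
By \eqref{semi} and \eqref{start},
\[
\|\nabla\xi(t)\|_4+\|\nabla w(t)\|_4\le C+C\int_{t_1}^t(t-s)^{-3/4}\big(\|\Delta w\|_2+\|F\|_2\big)\,ds.
\]
O'Neil's inequality $L^{4/3,\infty}*L^2\subset L^{4,2}$ \cite{ONeil} therefore bounds the Lorentz norm $\|\phi\|_{2,1}:=\int_0^\infty|\{\phi>\lambda\}|^{1/2}d\lambda$ on $I$.

For disjoint intervals $I_i\subset I$, Minkowski's inequality gives $\sum_i\|\phi\one_{I_i}\|_{2,1}^2\le\|\phi\|_{2,1}^2$. So $I$ splits into at most $C$ intervals with $\|\phi\one_{I_i}\|_{2,1}\le1/(4C_1)$. Since $\int_a^t(t-s)^{-1/2}\phi\le2\|\phi\one_{(a,t)}\|_{2,1}$, the last term in \eqref{volt} can be absorbed on each of them. Finally, $\|y(t_1)\|_\infty\le C$ by \eqref{start}.
\end{proof}

The central estimate of this section is the following.

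\begin{lemma}\label{loglog}
With $N:=e^e+\sup_I\|v\|_2$, we have $u\le C(\ln\ln N)^C$ in $\Omega\times I$.
\end{lemma}

\begin{proof}
Fix $x_0\in\bom$ and $t\in(t_1,t_2]$.

\emph{Step 1: localization.} Near $\partial\Omega$ we flatten the boundary by a conformal map, which is smooth up to the boundary, and reflect evenly. We use finitely many such charts, followed by a translation and a dilation. This gives $R_*\in(0,1)$, independent of $x_0$, such that $x_0$ becomes the center $0$ of a disc $B_{4R_*}$ in which
\begin{align*}
\sigma u_t&=\Delta u-\nabla\cdot(u\nabla w)+\sigma f(u),&\sigma v_t&=\Delta v-\nabla\cdot(v\nabla u)+\sigma g(v),\\
\sigma w_t&=\Delta w+\sigma(r-F),&\sigma\xi_t&=\Delta\xi-\Delta w.
\end{align*}
Here $\sigma=\sigma(y)$ satisfies $1/C\le\sigma\le C$ and $|\sigma(y)-1|\le C|y|$. By the Neumann conditions, all previous bounds remain valid in this disc.

Let $\chi\in C_0^\infty(B_{3R_*})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2R_*}$. Let $\Gamma_h(y)=(4\pi h)^{-1}e^{-|y|^2/(4h)}$. Put
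\begin{gather*}
R_j=2^{-j}\min\{R_*,\tfrac12\sqrt{t-t_1}\},\qquad h_j=R_j^2,\qquad Q_j=B_{R_j}\times(t-h_j,t)\quad(j\ge-1),\\
\bar\xi(h)=\int_{\R^2}\Gamma_h\,\chi\,\xi(\cdot,t-h),\qquad\Lambda_k=\max\big\{1,e^{\bar\xi(h_0)},\dots,e^{\bar\xi(h_k)}\big\}.
\end{gather*}
By \eqref{xi}, $\chi\xi$ is bounded in $BMO(\R^2)$ at each time. Also, the mean of $\xi$ over $B_{2R_j}$ varies by at most $C\|\xi_t\|_{L^2}$ over $[t-4h_j,t]$. On that interval this mean thus differs from $\bar\xi(h_j)$ by at most $C$. Using $\xi(t_1)=0$ when $R_0<R_*$, we obtain
\begin{equation}\label{step}
\Lambda_0\le C,\qquad\Lambda_{j+1}\le C\Lambda_j.
\end{equation}
Lemma \ref{uexi} and the scale-invariant Trudinger inequality give $\iint_{Q_{j-1}}u^4\le CR_j^4\Lambda_j^4$. The local energy inequality for $u$ and the $L^4$ bound for $\nabla w$ then yield
\begin{equation}\label{cacc}
\iint_{Q_j}|\nabla u|^2\le C\iint_{Q_{j-1}}\big(R_j^{-2}u^2+u^2|\nabla w|^2+u\big)\le CR_j^2\Lambda_j^2.
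\end{equation}

\emph{Step 2: hole filling.} Let $E_j=\iint_{Q_j}v^2\le C$ and $d_j=E_j-E_{j+1}$. Test the equation for $v$ by a cut-off $\zeta$ which equals $1$ on $Q_{j+1}$ and vanishes near the parabolic boundary of $Q_j$. Since $g(s)\le C-K_gs^2$,
\[
E_{j+1}\le CR_j^4+C\iint_{Q_j\setminus Q_{j+1}}v\,\big(|\zeta_t|+|\Delta\zeta|+|\nabla u||\nabla\zeta|\big)\le C_2\big(R_j^4+\Lambda_j\sqrt{d_j}\big),
\]
where we used \eqref{cacc}. We claim that
\begin{equation}\label{sumd}
\sum_{0\le j<k}\sqrt{d_j}\le C\Lambda_k\ln(k+2)\qquad\text{for }k\ge1.
\end{equation}
The indices with $E_{j+1}\le E_j/2$ contribute at most a geometric series. Those with $E_j\le\max\{k^{-2},4C_2R_j^4\}$ contribute at most $C$. For each remaining index, $E_j\le4C_2\Lambda_k\sqrt{d_j}$, so
\[
\sqrt{d_j}\le4C_2\Lambda_k\,\frac{d_j}{E_j}\le4C_2\Lambda_k\ln\frac{E_j}{E_{j+1}}.
\]
The corresponding intervals $[E_{j+1},E_j]$ do not overlap and lie in $[k^{-2}/2,E_0]$. This proves \eqref{sumd}.

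\emph{Step 3: two Gaussian estimates.} The equations in Step 1 give
\[
(\partial_t-\Delta)(\chi w)=-\chi vw+e_1,\qquad(\partial_t-\Delta)(\chi\xi)=-\Delta(\chi w)+e_2.
\]
Here $|e_i|\le|y|H_1+H_2$, with $H_1$ bounded in $L^2(\R^2\times I)$ and $H_2$ bounded in $L^\infty(I;L^2(\R^2))$. Indeed, $H_1$ collects the terms containing $1-\sigma$ or derivatives of $\chi$, and $H_2=C\chi(1+u)$.

Both kernels $P_h=\Gamma_h$ and $P_h=h\Delta\Gamma_h$ satisfy $\||y|P_h\|_{L^2(\R^2)}\le C$ and $\|P_h\|_{L^2(\R^2)}\le Ch^{-1/2}$. So the error terms below are bounded in $L^1(0,h_0)$. All functions inside the integrals are evaluated at time $t-h$, with $h$ the parameter of the kernel.

First, $\frac d{dh}\int\Gamma_h\chi w=\int\Gamma_h(\chi vw-e_1)$, so that
\begin{equation}\label{budget}
\int_0^{h_0}\!\!\int\Gamma_h\,\chi vw\,dy\,dh\le C.
\end{equation}
Second, $D(h)=\int h\Delta\Gamma_h\,\chi w$ is bounded, and
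\[
(\bar\xi-D)'(h)=-\int h\Delta\Gamma_h\,(\chi vw-e_1)-\int\Gamma_he_2.
\]
As $h\Delta\Gamma_h=(\frac{|y|^2}{4h}-1)\Gamma_h$, we obtain for $0<h'<h''\le h_0$
\begin{equation}\label{repr}
\bar\xi(h')\le\bar\xi(h'')+C+\int_{h'}^{h''}\!\!\int\frac{|y|^2}{4h}\,\Gamma_h\,\chi vw\,dy\,dh.
\end{equation}

\emph{Step 4: iteration.} Let $k=\lceil\log_2N\rceil$ and $L=\ln(k+2)$. For every $a>0$,
\[
\frac{|y|^2}{4h}\Gamma_h\le a\Gamma_h+Ce^{-a/2}\widetilde\Gamma_h,\qquad\widetilde\Gamma_h:=h^{-1}e^{-|y|^2/(16h)}.
\]
The kernel $\widetilde\Gamma$ has $L^2$ norm at most $C$ on each $Q_l\setminus Q_{l+1}$ and on $\{|y|\ge R_0,\ h\le h_0\}$. By \eqref{sumd}, for $1\le j\le k$,
\[
\int_{h_j}^{h_0}\!\!\int\widetilde\Gamma_h\,\chi vw\le C+C\sum_{0\le l<j}\sqrt{d_l}\le C\Lambda_jL.
\]
For $i<j\le k$ put $B_{ij}=\int_{h_j}^{h_i}\!\int\Gamma_h\chi vw$. Choosing $a=2\ln(\Lambda_jL)$, we obtain from \eqref{repr} that
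\[
\bar\xi(h_l)\le\bar\xi(h_i)+C+2B_{ij}\ln(\Lambda_jL)\qquad\text{for }i<l\le j.
\]
If $B_{ij}\le\frac14$, it follows that $\Lambda_j\le C\Lambda_i^2L$.

By \eqref{budget}, the range from $0$ to $k$ splits into at most $C$ blocks, each of which either has $B_{ij}\le\frac14$ or consists of a single step. For single steps we use \eqref{step}. Altogether, $\Lambda_k\le CL^C$.

Finally, let $h'\searrow0$ in \eqref{repr} with $h''=h_k$. This gives
\[
\xi(x_0,t)\le\ln\Lambda_k+C+CN\int_0^{h_k}h^{-1/2}dh\le\ln\Lambda_k+C,
\]
because $\sqrt{h_k}\le1/N$. Lemma \ref{uexi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U=1+\sup_{\Omega\times I}u$. Testing the first equation by $-\Delta u$ gives
\[
\frac d{dt}\io|\nabla u|^2+\io|\Delta u|^2\le C\big(\|\nabla u\|_4^2\|\nabla w\|_4^2+U^2\|\Delta w\|_2^2+\|f(u)\|_2^2\big).
\]
Since $\|\nabla u\|_4^2\le CU(1+\|\Delta u\|_2)$, Lemmas \ref{Lp} and \ref{grad} and \eqref{start} yield $\int_I\|\Delta u\|_2^2\le CU^2$. Next,
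\[
\frac d{dt}\io v^2+2\io|\nabla v|^2\le\|\Delta u\|_2\|v\|_4^2+C\le\io|\nabla v|^2+C(1+\|\Delta u\|_2^2)\io v^2+C.
\]
Hence $N\le\exp(CU^2)$. Lemma \ref{loglog} now gives $U\le C(1+\ln U)^C$. Thus $U\le C$, and consequently $N\le C$.

By \eqref{semi} and \eqref{start}, $\sup_I\|\nabla w\|_q\le C$. Lemma \ref{cond} therefore bounds $u,v,w$ in $W^{2,1}_p(\Omega\times(t_1+\eta,t_2))$ for every $p<\infty$ and $\eta>0$, uniformly in $t_2\in J$. For large $p$ this bounds $(u,v,w)(t_2)$ in $C^1(\bom)$, uniformly for $t_2\in J$ away from $0$. The extensibility criterion shows that the solution is global. If $\mu>0$, then $J=[0,\infty)$, and the same bound proves that the solution is bounded.
\end{proof}

\end{document}
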